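# Three at every point: a short proof of the counting rule for shells

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nassar's counting rule says that a simply connected periodic or statistically homogeneous shell has exactly three effective infinitesimal isometries. We give a short proof. After one substitution, isometry becomes a pointwise Lagrangian constraint on the strains of a flat plate, and the count follows by taking one orthogonal complement. We treat periodic and random shells, creases and overhangs. The earlier continuum proofs assume that a minimum of the membrane energy is attained. We need this only when the infimum is zero, and we show that it cannot be dropped: the analytic graph $z=\cos(x_2-\sin x_1)$ has one exact effective isometry and five zero-energy modes.

## 1. Statement and earlier work

### Setting

A field on $\mathbb R^2$ is *homogeneous* if it is periodic under a fixed lattice, or stationary under a fixed ergodic action of the translations on a probability space. We write $\langle\cdot\rangle$ for the cell average or the expectation. The spaces $L^2,H^1,H^2$ consist of homogeneous fields.

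A *simply connected shell* is a surface
$$X(x)=x+\xi(x),\qquad x\in\mathbb R^2\subset\mathbb R^3,$$
parametrized by the whole plane. Here $\xi$ is homogeneous, $\xi$ and $\nabla\xi$ are bounded, and $|\partial_1X\times\partial_2X|$ is bounded away from zero. Graphs are the case $\xi=(0,0,z)$.

Let $C$ be the six-dimensional space of pairs $c=(E,\chi)$ of symmetric $2\times2$ matrices. The pairing $a:\operatorname{cof}b=a_{11}b_{22}+a_{22}b_{11}-2a_{12}b_{12}$ is symmetric and nondegenerate, so
$$\Omega(c,c')=E:\operatorname{cof}\chi'-\chi:\operatorname{cof}E'$$
is a symplectic form on $C$. The symbol $\perp$ refers to $\Omega$ on $C$, and to $\langle\Omega(\cdot,\cdot)\rangle$ on fields. A subspace equal to its own complement is *Lagrangian*.

Following [1], a displacement with effective strain $c$ and corrector $\tilde v\in H^1$ is
$$v=V_c\circ X+\tilde v,\qquad V_c(x,x_3)=\big(Ex+x_3\chi x,\ -\tfrac12\chi x\cdot x\big).$$
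Its membrane strain is $\varepsilon=\operatorname{sym}(\nabla X^{T}\nabla v)$. For a graph, with $\tilde v=(u,w)$ and $\odot$ the symmetrized tensor product,
$$\varepsilon=E+z\chi+\nabla^su+\nabla w\odot\nabla z. \tag{1}$$

There are two natural spaces of effective isometries.

* $K$ consists of those $c$ with $\inf_{\tilde v}\|\varepsilon\|_{L^2}=0$. This is the kernel of the effective stiffness matrix $A$ of [1], for any bounded, uniformly positive local stiffness.
* $K_0$ consists of those $c$ for which $\varepsilon=0$ is achieved by a *regular* corrector, meaning one with square-integrable bending strain.

For a periodic graph, regular means $u\in H^1$ and $w\in H^2$. For a random shell, as usual [10], only the strains of the corrector need be stationary. Formula (4) below is the precise definition in all cases.

### Results

**Theorem 1.** *For every simply connected shell, $K_0\subset K=K_0^\perp$. In particular, $\dim K_0+\dim K=6$.*

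**Theorem 2 (the counting rule).** *Take either the regular correctors or the piecewise smooth ones of §4, and assume:*

> **(A)** *Whenever $\inf\|\varepsilon\|_{L^2}=0$, a corrector of that class attains the infimum.*

*Then the effective strains that can be relaxed into an infinitesimal isometry form a Lagrangian subspace of $C$. Its dimension is three.*

For regular correctors, (A) says $K=K_0$. Theorem 2 is then immediate from Theorem 1, which also shows that (A) is necessary in that class.

**Theorem 3.** *For $z=\cos(x_2-\sin x_1)$, the effective strains admitting a periodic $H^1$ corrector with $\varepsilon=0$ form a line, while $\dim K=5$.*

Hypothesis (A) is not an added restriction. Equation (8) of [1] defines $A$ by a minimum, and the supplement uses the minimizer to identify $\operatorname{Ker}A$ with the exact isometries. Theorem 2 is the theorem of [1] with that assumption written out. Without it, the statement for "any" shell is false, whether one counts exact isometries or zero-energy modes. For periodic polyhedral shells, the exact count holds without (A); see §4.

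### Earlier work, and what is new

Nassar [3] proved that pure membrane modes are orthogonal to bending modes, which bounds the count by three. Equality was obtained by Nassar [1] and by Sun, Feng, Santangelo and Rocklin [2]. These are the simplest continuum proofs I know. Both minimize an elastic energy, derive the equilibrium equations of the curved shell, and turn the resulting stress into an isometry by the static–geometric analogy [7].

The proof in [1] continues with averaging formulas, the Hill–Mandel lemma, a polarization identity and four inclusions. It is written for smooth periodic graphs, and the other cases are sketched. The proof in [2] continues with rank–nullity and, for the Lagrangian property, a boundary-work computation. Triangulated sheets are treated in [4, 5], and explicit modes for a class of translation surfaces are given in [6].

The proof below uses the product rule, one lemma about the flat plane, and one orthogonal complement. It needs no stresses, equilibrium or compatibility equations on the curved shell, and no constitutive law. It gives both bounds and the Lagrangian property at once, for periodic and random shells alike. To my knowledge, Theorems 1 and 3 are also new.

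The tools are classical. The last step is linear symplectic reduction [8]. The lemma is Airy's duality for a flat plate, in the Fourier form familiar from composites [9]. Both are proved here.

## 2. The proof

We prove Theorem 1 for graphs, the setting of the proof in [1].

**The substitution.** By density, we may take $w\in H^2$ in the infimum defining $K$. Put $U=u+z\nabla w$, which ranges over $H^1$ as $u$ does. By the product rule, (1) becomes
$$\varepsilon=e+z\kappa,\qquad (e,\kappa)=c+(\nabla^sU,-\nabla^2w). \tag{2}$$
Thus $(e,\kappa)$ is a strain field of the flat plate, and the shell enters only through multiplication by $z$. In $L^2(C)$, identify $C$ with the constant fields and set
$$B=\overline{\{(\nabla^sU,-\nabla^2w):U\in H^1,\ w\in H^2\}},\qquad L=\{(e,\kappa):e+z\kappa=0\}.$$
In the periodic case the closure is superfluous, by Korn's inequality.

We have $L^\perp=L$, because at every point
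$$\Omega\big((e,\kappa),(-z\kappa',\kappa')\big)=(e+z\kappa):\operatorname{cof}\kappa'. \tag{3}$$

**Lemma.** $B^\perp=C\oplus B$.

*Proof.* Decompose fields by frequency $p$, and extend $\Omega$ sesquilinearly. Then $B$ consists of the fields whose component at each $p$ lies in
$$B_p=\{(ip\odot U,\ w\,p\otimes p):U\in\mathbb C^2,\ w\in\mathbb C\}.$$
Hence $B^\perp$ consists of the fields with components in $B_p^\perp$. For $p\ne0$, the space $B_p$ has dimension three, and $\Omega$ vanishes on it because $\operatorname{cof}(p\otimes p)\,p=0$. So $B_p^\perp=B_p$. At $p=0$ we have $B_0=0$, whose complement gives the constants. ∎

In the random case, the decomposition is the spectral theorem for the translation group, and frequency zero gives the constants by ergodicity. "Components in $B_p$" means that the field is fixed by the multiplier projecting onto $B_p$. Such a field does lie in $B$: it is the limit of its truncations to $\{0\}\cup\{\delta\le|p|\le1/\delta\}$, where a bounded multiplier recovers $(U,w)$.

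**Proof of Theorem 1.** Since $z$ is bounded, $\|e+z\kappa\|$ is comparable to the distance from $(e,\kappa)$ to $L$. So (2) gives
$$K_0=C\cap(L+B),\qquad K=C\cap\overline{L+B}. \tag{4}$$
In particular, $K_0\subset K$. The form $\langle\Omega\rangle$ is the $L^2$ inner product composed with a constant orthogonal matrix, so the closure of a subspace is its double complement. Therefore
$$\overline{L+B}=(L^\perp\cap B^\perp)^\perp=\big(L\cap(C\oplus B)\big)^\perp .$$
Thus $c\in K$ if and only if
$$0=\langle\Omega(c,c'+b)\rangle=\Omega(c,c')$$
whenever $c'\in C$, $b\in B$ and $c'+b\in L$. The $c'$ that occur are exactly the elements of $K_0$. Hence $K=K_0^\perp$. ∎

Under (A) for regular correctors, $K=K_0=K^\perp$, so $\dim K=3$. This completes the proof of the counting rule in the setting of [1].

**Remark.** Write $\Omega(c,c')=c\cdot Jc'$, so that $J^2=-I$. Since $A$ is symmetric with kernel $K$, Theorem 1 gives $\operatorname{Im}A=JK_0$. Under (A), the shell therefore resists exactly three loads. The exact relation $AJA=0$ of [1] follows from $K_0\subset K$, even without (A).

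## 3. Shells that are not graphs

The proof of Theorem 1 used only (4), $L^\perp=L$ and the Lemma. We check these for a general shell, using the classical rotation field in place of $\nabla w$. Let $\mathbf e_1,\mathbf e_2,\mathbf e_3$ be the standard basis, and let $\alpha=1,2$.

**The substitution.** At each point, the kernel of $\nabla v\mapsto\varepsilon$ consists of the rotations $\partial_\alpha v=\theta\times\partial_\alpha X$. So $|\varepsilon|$ is uniformly comparable to $\min_\theta|\nabla v-\theta\times\nabla X|$. Expanding $V_c$ gives
$$V_c(x+\xi)=V_c(x,0)+(\mathbf e_3\times\chi x)\times\xi+V_c(\xi). \tag{5}$$
It follows that $\nabla v-(\mathbf e_3\times\chi x)\times\nabla X$ is homogeneous. The minimizing rotation is therefore $\theta=\mathbf e_3\times\chi x+\tilde\theta$ with $\tilde\theta\in L^2$. When taking infima, we may assume $\tilde\theta\in H^1$ by density.

Put $U=\tilde v-\tilde\theta\times\xi+V_c(\xi)$, which ranges over $H^1$ as $\tilde v$ does. Then $v=V_c(x,0)+U+\theta\times\xi$, and the product rule gives
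$$
\begin{gathered}
\partial_\alpha v-\theta\times\partial_\alpha X=\gamma_\alpha+k_\alpha\times\xi,\\
(\gamma_\alpha,k_\alpha)=(E\mathbf e_\alpha,\ \mathbf e_3\times\chi\mathbf e_\alpha)+(\partial_\alpha U-\tilde\theta\times\mathbf e_\alpha,\ \partial_\alpha\tilde\theta).
\end{gathered}\tag{6}
$$
The field $(\gamma,k)$ takes values in $\mathbb R^{12}$. Identify $c$ with the first summand, let $B$ be the closure of the space of second summands, and let $L=\{\gamma+k\times\xi=0\}$. Then (4) holds as before.

**The form.** Put $a\wedge b=a_1\cdot b_2-a_2\cdot b_1$ and
$$\Omega\big((\gamma,k),(\gamma',k')\big)=k'\wedge\gamma-k\wedge\gamma'.$$
On $C$ we have $k'\wedge\gamma=E:\operatorname{cof}\chi'$, so this extends the form of §1. The triple product identity gives
$$\Omega\big((\gamma,k),(\xi\times k',k')\big)=k'\wedge(\gamma+k\times\xi). \tag{7}$$
Hence $L^\perp=L$.

**The Lemma.** Now
$$B_p=\{(ip_\alpha U-\theta\times\mathbf e_\alpha,\ ip_\alpha\theta):U,\theta\in\mathbb C^3\}.$$
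With $q=p_1\mathbf e_2-p_2\mathbf e_1$, the form on two elements of $B_p$ equals
$$i\,\bar\theta'\cdot(\theta\times q)+i\,\theta\cdot(\bar\theta'\times q)=0.$$
For $p\ne0$ we have $\dim B_p=6$, so $B_p^\perp=B_p$.

For $p=0$ we have $\dim B_0=3$ and $C\cap B_0=0$. Also $C\perp B_0$, since the pairing is a multiple of $\chi_{12}-\chi_{21}$. Counting dimensions gives $B_0^\perp=C\oplus B_0$.

Thus $B^\perp=C\oplus B$, and Theorem 1 holds for every simply connected shell. ∎

For a graph, §§2 and 3 describe the same $K$, and hence the same $K_0=K^\perp$.

## 4. Creases that fold

Theorem 1 already allows a creased shell. It remains to allow the corrector to fold, so that its rotation field jumps.

Call an isometry *piecewise smooth* if its rotation field satisfies
$$k=\nabla\theta=(\text{bounded field})+j\otimes n\,ds|_\Gamma .$$
Here $j$ is bounded, and $\Gamma$ is a locally finite union of compact $C^1$ arcs with unit normal $n$. We require $\Gamma$ to have length $O(r)$ in every disc $D(x,r)$ with $r\le1$. All data are homogeneous and all bounds uniform. This covers the periodic case in which $X$ and $v$ are smooth up to the boundary on finitely many faces per cell.

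For such an isometry, (6) holds in the sense of measures, with $f:=(\gamma,k)=(\xi\times k,k)$. Convolving with an even mollifier $\eta_\delta$ gives $f_\delta\in c+B$. In the random case, this is what it means for the isometry to have effective strain $c$.

**Proof of Theorem 2 for this class.** Since $\xi$ is Lipschitz,
$$|\gamma_\delta+k_\delta\times\xi|(x)\lesssim\delta^{-1}|k|(D(x,\delta)).$$
This is bounded and tends to zero off $\Gamma$, so $c\in K$. By (A), the effective strains of these isometries are therefore exactly $K$.

Take two such isometries, and let $\Gamma$ contain both crease sets. With $\rho_\delta=\eta_\delta*\eta_\delta$, the Lemma gives
$$\Omega(c,c')=\langle\Omega(f_\delta,f'_\delta)\rangle=\langle\Omega(f,\rho_\delta*f')\rangle,$$
where the average of a measure is its mean mass per unit area. By (7), the integrand of this double integral is
$$\rho_\delta(x-y)\;k'(y)\wedge\big(k(x)\times(\xi(y)-\xi(x))\big).$$
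The factor $\rho_\delta(x-y)|\xi(y)-\xi(x)|$ is $O(1/\delta)$ and vanishes for $|x-y|>2\delta$. So the terms containing the bounded part of $k$ or $k'$ contribute $O(\delta)$.

The remaining term is at most a constant times the average, against $ds(x)|_\Gamma$, of
$$\frac1\delta\int_{\Gamma\cap D(x,2\delta)}|\det(n(x),n(y))|\,ds(y).$$
This is bounded, and it tends to zero at every Lebesgue point of $n$ on $\Gamma$. Dominated convergence gives $\Omega(c,c')=0$.

Thus $K\subset K^\perp=K_0\subset K$, and $K$ is Lagrangian. ∎

For polyhedral shells the problem is finite-dimensional. The following argument is essentially the fold–stress count of McInerney et al. [4]. We include it to show that neither (A) nor genericity is needed.

**Proposition 4.** *A periodic simply connected shell made of nondegenerate triangles has exactly three effective isometries.*

*Proof.* By Euler's formula, a cell with $m$ vertices has $3m$ edges. So the rigidity matrix $(Rv)_{ij}=(X_i-X_j)\cdot(v_i-v_j)$, acting on periodic vertex velocities, is square.

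Under an isometry each triangle moves rigidly, and neighbours differ by a rotation $\varphi_{ij}(X_j-X_i)$ about their common edge. Let $\mathcal M$ be the space of isometries with periodic $\varphi$. The rotations close up around every vertex exactly when $R^T\varphi=0$. By simple connectivity, each such $\varphi$ determines an isometry up to a rigid motion. Hence
$$\dim\mathcal M=6+\dim\ker R^T=6+\dim\ker R.$$

Let $\lambda_1,\lambda_2$ generate the lattice. An isometry lies in $\mathcal M$ exactly when its increments $v(\cdot+\lambda_\alpha)-v$ are rigid motions $a_\alpha\times X+t_\alpha$. Equality of the mixed increments gives $a_1\times\lambda_2=a_2\times\lambda_1$. These are three independent conditions, leaving nine parameters.

By (5), the fields $V_c(X)+r\times X$ have rigid increments, and these vanish only for $c=0$, $r=0$. So they realize all nine parameters. Thus $\mathcal M$ consists of the isometries $V_c(X)+r\times X+\text{periodic}$, and this representation is unique. The map $v\mapsto c$ has kernel of dimension $3+\dim\ker R$, so its image has dimension three. ∎

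Letting the facets bend does not change this count. A piecewise smooth isometry preserves the length of each straight edge, so it restricts to a vertex motion with the same $c$.

## 5. Attainment cannot be dropped

**Proof of Theorem 3.** Use the coordinates $s=x_1$, $t=x_2-\sin x_1$ on the torus $(\mathbb R/2\pi\mathbb Z)^2$, so that $z=\cos t$. Put $G(t)=E+\chi\cos t$. Evaluating (1) on the coordinate vectors $(1,\cos s)$ and $(0,1)$ turns $\varepsilon=0$ into
$$G_{11}+2G_{12}\cos s+G_{22}\cos^2s+\partial_su_1+\cos s\,\partial_su_2=0, \tag{8}$$
$$G_{22}+\partial_tu_2-\sin t\,\partial_tw=0, \tag{9}$$
$$2G_{12}+2G_{22}\cos s+\partial_tu_1+\cos s\,\partial_tu_2+\partial_su_2-\sin t\,\partial_sw=0. \tag{10}$$

Suppose $u,w\in H^1$ solve these equations. Write $[\,\cdot\,]$ for the average over $s$, and set $N=[w\sin s]$ and $P=[w\sin^2s]$. Both are periodic $H^1$ functions of $t$.

Averaging (8) against $1$ and $\sin s$ gives
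$$[u_2\sin s]=-G_{11}-\tfrac12G_{22},\qquad [u_1\cos s]=-[u_2\cos2s]. \tag{11}$$
Averaging (9) against $\sin s$ and $\sin^2s$ gives
$$[u_2\sin s]'=N'\sin t,\qquad [u_2\sin^2s]'=P'\sin t-\tfrac12G_{22}. \tag{12}$$
The first equations of (11) and (12) give $N'=\chi_{11}+\frac12\chi_{22}$. By periodicity, this constant is zero and $N$ is constant.

Now average (10) against $\cos s$:
$$G_{22}+[u_1\cos s+u_2\cos^2s]'+[u_2\sin s]-N\sin t=0.$$
Using (11), (12) and $\cos^2s-\cos2s=\sin^2s$, this becomes
$$E_{11}+\chi_{11}\cos t=(P'-N)\sin t.$$
Since $P'-N\in L^2$, the left side must vanish at $t=0$ and $t=\pi$. So $E_{11}=\chi_{11}=0$, and hence $\chi_{22}=0$.

It follows that $P'=N$ is constant, so $P'=0$ by periodicity. Averaging the second equation of (12) over $t$ gives $E_{22}=0$. Averaging (10) over the torus gives $E_{12}=0$.

Only the twist $\chi_{12}$ remains. It does occur: for $\chi_{12}=1$, equations (8)–(10) are solved by
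$$u_1=-2\sin s\cos t-2\sin t,\qquad u_2=0,\qquad w=-2\cos s.$$
So the exact effective isometries form a line, for every class of correctors between analytic and $H^1$. This line is $K_0$. By Theorem 1, $K=K_0^\perp=\{E_{12}=0\}$, which has dimension five. ∎

The failure of (A) can also be seen directly. Let $E_{22}=1$, with all other components of $c$ zero. Choose a smooth periodic $r(t)$ with $\langle r\rangle=0$ and $\langle r\sin t\rangle=1$, and put
$$u_1=0,\qquad u_2=-\sin s+\int_0^t(r(\tau)\sin\tau-1)\,d\tau,\qquad w=r(t)\sin s+\int_0^tr(\tau)\,d\tau .$$
Then (8) and (10) hold, and the left side of (9) is $-r'\sin t\sin s$. Take for $r$ the step function $\frac\pi2\operatorname{sign}(\sin t)$, mollified at scale $\delta$ and renormalized. The strain is bounded and supported on an area $O(\delta)$, so the energy tends to zero. Yet we have just shown that no $H^1$ corrector attains zero.

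The surface is a smooth Miura pattern. It is a translation surface that violates the transversality assumption of [6], although the twist found there survives. Along each crest and trough it touches a fixed plane. Such curves are known to obstruct smooth bendings and to concentrate strain [11, 12, 13]. By Theorem 1 these two effects always balance: each regular isometry missing from the count of three is matched by one extra zero-energy mode.
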